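# Sharp square-variation bounds for rotated and rearranged orthonormal systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A. Lewko and M. Lewko proved that every orthonormal system of $N$ functions has a rotation with square-variation norm $O(\sqrt{\log\log N})$. We obtain the sharp constant and a stronger, dimension-free inequality. We then solve the corresponding problem for permutations of uniformly bounded systems, where the sharp order is $(\log\log N)^{3/2}$. The best previous upper and lower bounds were $(\log N)^{9/22+\varepsilon}$ and $\log\log N$.

## 1. Results

For $\xi\in\mathbb C^N$ put $\xi_I=\sum_{n\in I}\xi_n$ and
$$V(\xi)=\max_{\mathcal P}\Big(\sum_{I\in\mathcal P}|\xi_I|^2\Big)^{1/2},$$
where $\mathcal P$ runs over the partitions of $[N]$ into intervals. For an ordered orthonormal system (ONS) $\Phi=(\phi_n)_{n\le N}$ on a probability space $(\Omega,\mu)$, put
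$$\mathcal V(\Phi)=\sup_{|a|\le1}\|V(a_1\phi_1,\dots,a_N\phi_N)\|_2 ,$$
where $|a|$ is the Euclidean norm. For real systems it suffices to use real $a$. For an orthogonal matrix $O$, let $\Phi(O)$ be the system $\psi_n=\sum_iO_{in}\phi_i$.

Throughout, $N$ is large, the $g_n$ are independent standard Gaussians, and
$$\ell=\log N,\qquad L=\log\log N .$$

### Previous results

**Rotations.** The main theorem of [2] states that, for a real ONS and Haar-random $O$, one has $\mathcal V(\Phi(O))\le C\sqrt L$ with probability at least $1-Ce^{-cN^{2/5}}$. The order $\sqrt L$ is optimal because, by [5],
$$V(g_1,\dots,g_n)^2\sim 2n\log\log n\quad\text{almost surely.}\tag{1}$$

**Permutations.** That theorem is presented in [2] as a relaxation of the problem in which $O$ must be a permutation matrix. For uniformly bounded systems, the best known upper bound in this problem is $O_\varepsilon(\ell^{9/22+\varepsilon})$ [4]. For the smaller maximal operator, Bourgain [1] obtained $O(L)$. M. Lewko [6] recently constructed systems with maximal norm at least $cL$ in every ordering. He notes that the sharp rearrangement estimate for square variation is unknown, and asks whether $O(L)$ holds.

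### New results

Define the convex function
$$\omega(t)=\int_0^t\frac{u\,du}{\log\log(e^e+1/u)}\asymp\frac{t^2}{\log\log(e^e+1/t)}.$$
Let $V_\omega(\xi)$ be the infimum of the $\lambda>0$ such that $\sum_{I\in\mathcal P}\omega(|\xi_I|/\lambda)\le1$ for every $\mathcal P$.

**Theorem 1 (rotations).** Let $\Phi$ be any real ONS and let $O$ be Haar-random. Each of the following holds with probability at least $1-e^{-N}$.

(a) $(1-o(1))\sqrt{2L}\le\mathcal V(\Phi(O))\le\sqrt{2L}+C\sqrt{\log L}$.

(b) $\|V_\omega(a_1\psi_1,\dots,a_N\psi_N)\|_2\le C|a|$ for all $a$, with $C$ independent of $N$.

Moreover, $\sup_\Phi\min_O\mathcal V(\Phi(O))\sim\sqrt{2\log\log N}$.

Separating the increments smaller than $V_\omega/N$ shows that $V\lesssim\sqrt L\,V_\omega$. So each of (a) and (b) implies the theorem of [2].

**Theorem 2 (permutations).**

(a) If $\Phi$ is an ONS with $|\phi_n|\le A$, then a uniformly random rearrangement of $\Phi$ has $\mathcal V\le CA(\log\log N)^{3/2}$ with probability $1-O(1/N)$.

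(b) For every large $N$ there is a $\{\pm1\}$-valued ONS of size $N$ all of whose rearrangements have $\mathcal V\ge c(\log\log N)^{3/2}$.

This determines the sharp rearrangement estimate and answers the question of [6] in the negative. Part (a) also improves the best known bound for the trigonometric system (Problem 1 of [2]). We do not determine the optimal order for that particular system.

## 2. Proof of Theorem 1

We use a net argument of the kind in Milman's proof of Dvoretzky's theorem.

**Proposition 3.** Let $\|\cdot\|_X$ be a norm on $\mathbb R^N$ in which the coordinate vectors have norm at most $1$. Put
$$\gamma_a=\big(\mathbb E\|(a_ng_n)\|_X^2\big)^{1/2},\qquad \gamma=\max_{|a|=1}\gamma_a,\qquad Y_a(O)=\big\|\,\|(a_n\psi_n)\|_X\big\|_2 .$$
With probability at least $1-e^{-N}$,
$$\gamma-C\le\max_{|a|=1}Y_a(O)\le\gamma+C\sqrt{\log(2+\gamma)}.$$

*Proof.* Condition on $\det O$. For fixed $x$, the vector $(\psi_n(x))$ is uniform on a sphere whose squared radius has integral $N$. Homogeneity therefore gives $\mathbb EY_a^2=\gamma_a^2$. For $|a|=1$,
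$$|Y_a(O)-Y_a(O')|\le\sum_n|a_n|\,\|\psi_n-\psi_n'\|_2\le\|O-O'\|_{HS}.$$
Concentration on $SO(N)$ [7] gives $\mathbb P(|Y_a-\mathbb EY_a|>t)\le2e^{-cNt^2}$. In particular $\mathbb EY_a=\gamma_a+O(N^{-1/2})$, and the lower bound follows.

Put $\varepsilon=1/(2+\gamma)$, and take an $\varepsilon$-net of the sphere with at most $(3/\varepsilon)^N$ points. With $t=C\sqrt{\log(2+\gamma)}$, a union bound gives $Y_a\le\gamma+t$ on the net. Since $a\mapsto Y_a$ is a seminorm, its maximum on the sphere is at most $(\gamma+t)/(1-\varepsilon)\le\gamma+1+2t$. ∎

For $|a|=1$, the $a_ng_n$ are the increments of a Brownian motion $B$ over a partition of $[0,1]$. By Taylor [9], $B$ has finite $\omega$-variation almost surely. By Fernique's theorem the corresponding seminorm has finite second moment. So $\gamma=O(1)$ for $V_\omega$, which proves (b).

For $V$, (1) and Fatou's lemma give $\gamma\ge(1-o(1))\sqrt{2L}$. For the upper bound, let $Z$ be the supremum of $|B(J)|/\sqrt{|J|}$ over intervals $J$ with left endpoint in $[0,1]$ and length in $[1/2,1]$. Gaussian concentration gives $\mathbb P(Z>C+u)\le e^{-u^2/2}$. Hence $\mathbb E(Z^2-\lambda^2)_+\lesssim1/\ell$ for $\lambda=\sqrt{2L}+C$.

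Use the inequality $B(J)^2\le\lambda^2|J|+(B(J)^2-\lambda^2|J|)_+$. At most two disjoint intervals with lengths in $(2^{-k-1},2^{-k}]$ start in a given dyadic interval of length $2^{-k}$. By scaling, the last terms at each scale have a bound, independent of the partition, with expectation $O(1/\ell)$. There are $O(\ell)$ scales above $N^{-2}$.

The at most $N$ shorter intervals contribute at most the square of the $\frac14$-Hölder seminorm of $B$. Thus $\gamma^2\le\lambda^2+C$, and (a) follows. Finally, if $\Phi$ consists of independent Gaussians, then $\mathcal V(\Phi(O))=\gamma$ for every $O$. ∎

## 3. Proof of Theorem 2(a)

We will group the indices into clusters of size less than $\ell$, depending on the coefficients, so that different clusters behave as if they carried independent signs. Variation within clusters costs a factor $L$, and Gaussian fluctuation costs a factor $\sqrt L$.

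### 3.1 Conventions

Take real and imaginary parts and divide by $A$. It then suffices to treat real coefficients and real functions satisfying
$$|\phi_n|\le1,\qquad\|f_b\|_2\le|b|,\quad\text{where } f_b=\sum_n b_n\phi_n.$$
Bessel's inequality still holds, by duality.

We use the variational Rademacher–Menshov inequality [3] in the following form. If $\sum_{I\in\mathcal P}\|\sum_{i\in I}h_i\|_2^2\le E^2$ for every partition $\mathcal P$ of $[r]$ into intervals, then
$$\|V(h_1,\dots,h_r)\|_2\lesssim E\log(2r).\tag{2}$$
Indeed, each interval is a union of dyadic intervals, at most two of each length, and Minkowski's inequality applies.

Give the indices independent uniform *times* $t_n\in[M]$, where $M=N^3$, and order them by time. "Typically" means with probability $1-O(1/N)$. Typically the times are distinct, and given this the order is uniform.

A set of indices is *$\eta$-short* if its times lie in an interval of at most $\eta M$ integers. A *lattice vector* is a vector $b\in(N^{-1}\mathbb Z)^N$ with $|b|\le1$.

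Let $q$ be the least power of $4$ with $q\ge\ell^{12}$, and let $p$ be the least even integer with $e^p\ge q^5$. Put
$$H=\ell^5,\qquad D=\ell^p,\qquad\delta=D^{-K}.$$
Then $p\asymp L$ and $D=N^{o(1)}$. The absolute constant $K$ is chosen last, and **exponents written $O(1)$ never depend on $K$**. Thus an error $D^{O(1)}\sqrt\delta$ is negligible against any $D^{-O(1)}$.

### 3.2 Three properties of random times

**Lemma 4.** Let $\mathcal F_r\subset L^2$, $r\ge1$, be nonrandom families with $|\mathcal F_r|\le N^{4r}$. Typically, for all $r$, all $g\in\mathcal F_r$, all $\theta,\eta>0$ and all $\eta$-short $T$,
$$\#\{n\in T:|\langle g,\phi_n\rangle|\ge\theta\}\le2\eta\|g\|_2^2/\theta^2+20r\ell .$$

*Proof.* The set $E=\{n:|\langle g,\phi_n\rangle|\ge\theta\}$ has at most $\|g\|_2^2/\theta^2$ elements. It takes at most $N+1$ values as $\theta$ varies. The number $X$ of its times in an interval $I$ satisfies $\mathbb Ee^X\le e^{2|E||I|/M}$. Apply Markov's inequality and a union bound over $r,g,E,I$. ∎

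**Lemma 5.** Fix $\eta\in[1/N,1]$. Typically, every $b$ with $\eta$-short support satisfies
$$\|(|f_b|-H|b|)_+\|_2\le H\sqrt\eta\,|b|.$$

*Proof.* Consider the equivalent norm on $L^2$
$$\|h\|_*=\inf\{\|h_1\|_\infty+\eta^{-1/2}\|h_2\|_2:h=h_1+h_2\}.$$
For each signed sum of $r$ of the $\phi_n$, fix a norming functional $g$. It satisfies $\|g\|_2\le\eta^{-1/2}$. Apply Lemma 4 to these functionals. Let $\Theta$ be the supremum of $\|f_b\|_*$ over unit vectors with $\eta$-short support. It suffices to show that $\Theta<H$.

Let $f=\sum_{n\in T}\pm\phi_n$, where $T$ is $\eta$-short and $|T|=s$. Keep each index independently with probability $\rho=\ell^{-3}$, obtaining a subsum $f'$. Pointwise, Hoeffding's inequality gives
$$\mathbb P\big(|f-f'/\rho|>u\sqrt s/\rho\big)\le2e^{-2u^2}.$$
Splitting at $u=\sqrt\ell$ gives $\mathbb E\|f-f'/\rho\|_*\lesssim\ell^{7/2}\sqrt s$. Choose $f'$ with at most $3\rho s$ terms and with $\|f-f'/\rho\|_*\lesssim\ell^{7/2}\sqrt s$.

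If $f'$ has at least one term, its norming functional $g$ satisfies $\|f\|_*\le\langle f,g\rangle+C\ell^{7/2}\sqrt s$. By Lemma 4, only $O(s/\ell^2)$ indices of $T$ have $|\langle g,\phi_n\rangle|\ge\ell/\sqrt s$. These contribute $O(\Theta\sqrt s/\ell)$ to $\langle f,g\rangle$, and the others contribute at most $\ell\sqrt s$. Thus in all cases
$$\|f\|_*\lesssim(\Theta/\ell+\ell^{7/2})\sqrt s.$$

Decompose a general unit vector along its level sets. Its decreasing rearrangement satisfies $\sum_s(b_s^*-b^*_{s+1})\sqrt s\le\sqrt{1+\ell}$. Hence $\Theta\lesssim\Theta/\sqrt\ell+\ell^4$, so $\Theta<H$. ∎

Fix $\alpha\in(0,1)$ with $\delta\le\alpha^3/\ell^3$. A *test* is a pair $(I,W)$, where $I$ is a time interval with $|I|\le\delta M$ and $\|W\|_2\le1$. It *joins* two distinct indices $n,n'$ if $t_n,t_{n'}\in I$ and $|\langle W,\phi_n\phi_{n'}\rangle|\ge\alpha$.

**Lemma 6.** Typically, the following holds for every list of $r$ tests in which no time is covered more than $\ell^2/\alpha$ times. In the graph of joined pairs, at most $Cr\ell/\alpha^2$ vertices lie in components of size at least $\ell$.

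*Proof.* We first discretize $W$. Start with $W'=0$. While some $u=\pm\phi_n\phi_{n'}$ has $\langle W-W',u\rangle>\alpha/2$, add $\alpha u/2$ to $W'$. Each step lowers $\|W-W'\|_2^2$ by at least $\alpha^2/4$. So the final $W'$ lies in a fixed family of $N^{O(\alpha^{-2})}$ functions of norm at most $2$.

Using $(W',\alpha/2)$ in place of $(W,\alpha)$ only enlarges the graph. By Bessel's inequality for $W'\phi_n$, each $n$ then has at most $16/\alpha^2$ possible neighbours per test. There are $N^{O(r/\alpha^2)}$ discretized lists of length $r$.

Fix one. If exactly $k$ vertices lie in large components, they carry a forest with at most $k/\ell$ trees. There are at most $4^k$ shapes of ordered rooted forests. Label their nodes by pairs $(n,t_n)$. A root has $NM$ possible labels. Given its parent's label, a child has at most
$$(\ell^2/\alpha)(16/\alpha^2)\delta M\le16M/\ell$$
possible labels. A labelling with distinct indices occurs with probability $M^{-k}$. So the probability of the event is at most $4^kN^{k/\ell}(16/\ell)^{k/2}\le e^{-k}$. Sum over $k>Cr\ell/\alpha^2$, over the lists, and over $r$. ∎

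### 3.3 Gaussian tails or pair correlations

Write $b_U$ for the restriction of $b$ to $U$, and put $f_U=f_{b_U}$.

**Proposition 7.** There is an absolute constant $K_1$ such that, with $\alpha=D^{-K_1}$ and $K$ large enough, the following typically holds. Let $b$ be any lattice vector with $\delta$-short support $T$ and $\max b_n^2\le\delta$. Let $\mathcal C$ be any partition of $T$ into classes of size at most $\ell$, and put
$$v^2=q^{-1}+\sum_{C\in\mathcal C}f_C^2.$$
Then at least one of the following is true.

(i) $\mu\{|f_T|>20\sqrt p\,v\}\le e^{-p}$.

(ii) There are $W$ with $\|W\|_2\le1$ and $U\subset T$ with $|b_U|^2\ge\alpha$ such that each $n\in U$ has a *partner* $n'\in T$, in another class, satisfying
$$|\langle W,\phi_n\phi_{n'}\rangle|\ge\alpha,\qquad\alpha\le b_n^2/b_{n'}^2\le1/\alpha .$$

*Proof.* Suppose both fail. Using Maurey's method of random sparsification, we will construct a function that contradicts Lemma 4.

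Let $[h]=\max(-H,\min(h,H))$. By Lemma 5,
$$\|f_U-[f_U]\|_2\le H\sqrt\delta\qquad(U\subset T).\tag{3}$$
In particular, $\Omega_0=\{|f_T|\le2H\}$ has measure at least $1-\delta$.

**Step 1: a large symmetric function.** Put $z_C=f_C/v$, $y=\sum z_C$ and $\sigma^2=\sum z_C^2\le1$. Then $|z_C|\le\zeta:=\ell\sqrt{q\delta}$. Let $P$ be $p!$ times the $p$-th elementary symmetric function of the $z_C$. For complex $|t|\le1$,
$$\prod_C(1+z_Ct)=e^{yt}\big(e^{-\sigma^2t^2/2}+O(\zeta)\big).$$
Cauchy's estimates for the bracket give
$$P=\prod_{i=1}^p(y-\sigma x_i)+O\big(\zeta\,p!\,(1+|y|)^p\big),$$
where $x_i\in[-2\sqrt p,2\sqrt p]$ are the zeros of the Hermite polynomial $He_p$.

On $\Omega_0$ the error is at most $D^{O(1)}\sqrt\delta\le1$. Since $p$ is even, the product is always at least $-(4\sqrt p)^p$. It is at least $(18\sqrt p)^p$ where $|y|>20\sqrt p$. As (i) fails,
$$\int_{\Omega_0}P\ge(e^{-p}-\delta)(18\sqrt p)^p-(4\sqrt p)^p-1\ge3 .$$

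**Step 2: decoupling.** Colour the classes independently and uniformly with $p$ colours, and let $A_r$ be the union of the classes of colour $r$. Then $P=p^pv^{-p}\,\mathbb E\prod_rf_{A_r}$.

Since $\sum f_C^2\le\ell$, Hoeffding's inequality gives $\mathbb P(|f_{A_r}|>H)\le2e^{-\ell^9/2}$ at each point of $\Omega_0$. Also $|f_{A_r}|\le\sqrt N$. So truncating all the factors changes $\int_{\Omega_0}P$ by at most $1$. Extending the integral to $\Omega$ then changes it by at most $D^{O(1)}\delta\le1$. Hence some colouring has
$$\int v^{-p}\prod_r[f_{A_r}]\ge p^{-p}.$$

Next we simplify the weight. Consider the random function equal to $f_C^2/|b_C|^2\in[0,\ell]$ with probability $|b_C|^2$, and to $0$ otherwise. Its mean is $\sum f_C^2$. So some average $h$ of $\kappa$ samples is within $\ell/\sqrt\kappa$ of $\sum f_C^2$ in $L^2$.

Put $w=(q^{-1}+h)^{-p/2}$ and
$$\Lambda(U_1,\dots,U_p)=\int w\prod_r[f_{U_r}].$$
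The map $u\mapsto(q^{-1}+u)^{-p/2}$ is $D^{O(1)}$-Lipschitz on $[0,\infty)$. Thus a fixed $\kappa=D^{O(1)}$ ensures that $\Lambda(A_1,\dots,A_p)\ge p^{-p}/2$.

**Step 3: many large coefficients.** Put $B=q^{p/2}H^p=D^{O(1)}$ and $\varepsilon=pB\sqrt\delta$. By (3), removing one truncation changes $\Lambda$ by at most $B\sqrt\delta$. Applying Lemma 5 to one factor at a time also gives
$$|\Lambda(U_1,\dots,U_p)|\le B\prod_r|b_{U_r}|+\varepsilon.\tag{4}$$

Split each $A_r$ into at most $2\ell$ sets on which $|b_n|$ varies by a factor of at most $2$. Pigeonholing one factor at a time, we find such sets $A_r'$ with $|\Lambda(A_1',\dots,A_p')|\ge D^{-O(1)}$. Now choose nonempty $U_r\subset A_r'$ maximizing
$$\frac{|\Lambda(U_1,\dots,U_p)|-\varepsilon}{\prod_r|b_{U_r}|^{1/2}}.$$
The maximum is at least $D^{-O(1)}$. By (4), $\prod|b_{U_r}|\ge D^{-O(1)}$, and hence $\lambda:=|\Lambda(U_1,\dots,U_p)|\ge D^{-O(1)}$.

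Relabel so that $s=|U_1|$ is the largest cardinality. Then
$$\frac{D^{-O(1)}}{|U_r|}\le b_n^2\le\frac4{|U_r|}\quad(n\in U_r),\qquad \delta s\ge D^{-O(1)}.\tag{5}$$

Put $G_1=w\prod_{r\ge2}[f_{U_r}]$, $\theta_1=\lambda/(4\sqrt s)$ and $c_0=2^{-10}$. The set $E=\{n\in U_1:|\langle G_1,\phi_n\rangle|\ge\theta_1\}$ has at least $c_0s$ elements. Otherwise $|b_E|\le|b_{U_1}|/16$, so maximality gives $|\Lambda(E,U_2,\dots,U_p)|\le\lambda/4+\varepsilon$. This leads to the contradiction $\lambda\le\lambda/4+\theta_1\sqrt s+3\varepsilon<\lambda$.

**Step 4: sparsification.** Put $\rho=c_0^p/\ell^2=\ell^{-O(1)}$ and $\theta_j=(\rho/8)^{j-1}\theta_1$. For $j\le p$ we have $\theta_j\ge D^{-O(1)}/\sqrt s$. We construct sets $R_j\subset U_j$ with $|R_j|\le200\rho s$ such that
$$G_j=w\prod_{r=2}^j[f_{R_r}]\prod_{r>j}[f_{U_r}]$$
satisfies $|\langle G_j,\phi_n\rangle|\ge\theta_j$ for at least $c_0^js$ indices $n\in U_1$.

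Suppose this holds for $j-1$. If $|U_j|\le\rho s$, take $R_j=U_j$. Otherwise write $G_{j-1}=W[f_{U_j}]$, where $W$ is the product of the other factors, so $|W|\le B$. By (3) and Bessel's inequality, each $R\subset U_j$ satisfies
$$|\langle W([f_R]-f_R),\phi_n\rangle|\le\theta_j\tag{6}$$
for all but $D^{O(1)}\delta s\le c_0^ps$ indices $n$.

Call $n\in U_1$ *linked* if $|b_{n'}\langle W,\phi_n\phi_{n'}\rangle|>\rho\theta_{j-1}/2$ for some $n'\in U_j$. Such $n,n'$ lie in different classes. By (5) and $\rho s<|U_j|\le s$, they satisfy
$$|\langle W/B,\phi_n\phi_{n'}\rangle|\ge D^{-O(1)},\qquad D^{-O(1)}\le b_n^2/b_{n'}^2\le D^{O(1)}.$$
A set $U$ of at least $c_0^ps$ linked indices would have $|b_U|^2\ge D^{-O(1)}$. Choose $K_1$ larger than all these exponents. Since (ii) fails, fewer than $c_0^ps$ indices are linked.

By (6), there is therefore a set $E'$ of at least $c_0^{j-1}s/2$ unlinked indices with $|\langle Wf_{U_j},\phi_n\rangle|\ge\theta_{j-1}/2$. Form $R$ by keeping each element of $U_j$ independently with probability $\rho$.

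For $n\in E'$, the variable $Y=\langle Wf_R,\phi_n\rangle$ is a sum of independent terms bounded by $\rho\theta_{j-1}/2\le|\mathbb EY|$. Hence
$$\mathbb E(Y-\mathbb EY)^4\le3(\operatorname{Var}Y)^2+(\mathbb EY)^2\operatorname{Var}Y,$$
and so $\mathbb EY^4\le24(\mathbb EY^2)^2$. By the Paley–Zygmund inequality, $|Y|\ge|\mathbb EY|/2\ge2\theta_j$ with probability at least $1/50$.

With probability at least $1/100$, this happens for at least $|E'|/100$ indices. Meanwhile $\mathbb P(|R|>200\rho s)\le1/200$. Choose $R_j$ with at least $|E'|/100$ such indices and with $|R_j|\le200\rho s$. After (6) is applied again, at least $c_0^{j-1}s/200-c_0^ps\ge c_0^js$ indices remain. This completes the induction.

**Step 5: contradiction.** The function $G_p$ is given by a fixed formula in $\kappa+p-1=N^{o(1)}$ lattice vectors. Together they have at most $\kappa\ell+200p\rho s$ nonzero entries. At most $N^{4r}$ functions arise from this formula with at most $r$ nonzero entries in total. Lemma 4 for these families, together with (5), gives
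$$c_0^ps\le\frac{2\delta B^2}{\theta_p^2}+20\ell(\kappa\ell+200p\rho s)\le D^{O(1)}\delta s+\frac{4000p}{\ell}\,c_0^ps .$$
This is false when $K$ and $N$ are large. ∎

### 3.4 Construction of the clusters

Fix distinct times for which Lemma 5 (with $\eta=\delta$ and $\eta=1/q$), Lemma 6 and Proposition 7 hold. The rest of the argument is deterministic.

Let $|a|\le1$. Rounding towards zero makes $a$ a lattice vector and changes the variation by at most $1$. Discard the zero coefficients.

Say that $n$ is in *band* $u$ if $\alpha^{u+1}<a_n^2\le\alpha^u$. There are at most $\ell$ bands. After splitting $a$ into two vectors, we may assume that all occupied bands have the same parity. Partners in Proposition 7 then lie in the same band.

Place consecutive intervals $\Delta_n$ of length $a_n^2$ in $[0,1]$, in time order. A *cell* of generation $j\ge0$ is a $q$-adic interval $Q\subset[0,1]$ of length $q^{-j}\ge N^{-2}$. There are at most $\ell$ generations.

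Let $T_Q$ consist of the $n$ with $\Delta_n\subset Q$ whose band satisfies $\alpha^u\le\delta|Q|$. If this set is not $\delta$-short, call $Q$ *long* and redefine $T_Q=\emptyset$. Within a generation these sets span disjoint time intervals, so at most $1/\delta$ cells of each generation are long.

Initially all indices are *live* and all clusters are singletons. For an interval $J\subset Q$, let $T_{Q,J}$ be the set of live $n\in T_Q$ with $\Delta_n\subset J$. Proposition 7 applies to $b=|Q|^{-1/2}a_{T_{Q,J}}$, with the partition induced by the clusters. As long as (i) fails for some pair $(Q,J)$, take $W$ and $U$ from (ii) and do the following.

1. Record the test consisting of $W$ and the time interval spanned by $T_Q$.
2. Merge the cluster of each $n\in U$ with that of its partner.
3. Declare dead all indices in clusters of size at least $\ell$.

An index belongs to $U$ at most $\ell$ times, because its cluster grows each time. Each use of $Q$ has $|a_U|^2\ge\alpha|Q|$, while $|a_{T_Q}|^2\le|Q|$. So each cell is used at most $\ell/\alpha$ times. The process therefore stops, and no time is covered by more than $\ell^2/\alpha$ recorded tests.

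Each cluster lies in a single band. Mergers in band $u$ use only cells with $|Q|\ge\alpha^u/\delta$, and there are at most $2\delta\alpha^{-u}$ such cells. Apply Lemma 6 to their tests. It shows that the dead indices of band $u$ have $\sum a_n^2\lesssim\ell^2\delta\alpha^{-3}$.

For large $K$, all dead indices together have $\sum a_n^2\le\ell^{-2}$. By (2) they contribute $O(1)$. We set their coefficients to zero and keep the intervals $\Delta_n$. Alternative (i) now holds for every pair $(Q,J)$.

### 3.5 Summation over scales

For an interval $J\subset[0,1]$ put
$$a_n^J=a_n\frac{|J\cap\Delta_n|}{|\Delta_n|},\qquad F(J)=\sum_na_n^J\phi_n .$$
Then $F$ is additive, $|a^J|^2\le|J|$, and $|F(J)|\le N|J|$. It suffices to show that
$$\int\sup\sum_JF(J)^2\lesssim L^3,$$
where the supremum is over disjoint families of intervals of length at least $N^{-2}$.

If $q^{-j-1}<|J|\le q^{-j}$, let $J'\subset J$ be the largest interval with endpoints in $q^{-j-2}\mathbb Z$.

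**End pieces.** Up to a null set, $J\setminus J'$ is a union of dyadic intervals, at most two of each length, all shorter than $|J|/q$. For dyadic $I$ put $e_I=(|F(I)|-(H+2)\sqrt{|I|})_+$. This vanishes when $|I|\le N^{-2}$. Since $q\ge H^2$, Minkowski's inequality gives
$$\Big(\sum_JF(J\setminus J')^2\Big)^{1/2}\lesssim1+\sum_{N^{-2}<2^{-k}\le q^{-2}}\Big(\sum_{|I|=2^{-k}}e_I^2\Big)^{1/2}.$$

For all but $q$ dyadic intervals $I$ of a given length, the set $\{n:\Delta_n\subset I\}$ is $1/q$-short. At most two other indices contribute to $F(I)$, each by at most $\sqrt{|I|}$. By Lemma 5,
$$\sum_{|I|=2^{-k}}\|e_I\|_2^2\le H^2/q+q2^{-k}\le2\ell^{-2}.$$
So the end pieces contribute $O(1)$.

Cut each $J'$ into at most two pieces, each inside a cell $Q$ of generation $j$. We obtain pairs $(Q,J)$ with disjoint intervals $J$ and with $\sum|Q|/q\le2$. Each such $J$ is a union of consecutive members of the partition of $Q$ into $q^2$ equal parts. Split $F(J)$ according to whether $n\in T_Q$.

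**Indices outside $T_Q$.** Apply (2) to the $q^2$ parts of each cell. The total contribution is at most
$$C(\log q)^2\sum_Q\sum_{n\notin T_Q}(a_n^Q)^2 .$$
The terms in generation $j$ are of three kinds.

- Long cells contribute at most $\min(1,q^{-j}/\delta)$.
- An index failing the band condition has $a_n^2>\alpha\delta q^{-j}$, and contributes at most $\min(a_n^2,q^{-j})$.
- The remaining indices straddle an endpoint of $Q$, and contribute at most $2\delta$ in total.

The sum over $j$ is $O\big(1+\log(1/(\alpha\delta))/\log q\big)=O(L)$. So this part contributes $O(L^3)$.

**Indices in $T_Q$.** Their sum differs from $f_{Q,J}=\sum_{n\in T_{Q,J}}a_n\phi_n$ by at most $2\sqrt{\delta|Q|}$. These errors contribute $O(1)$.

Since a cluster $C$ lies in one band, $C\cap T_{Q,J}$ is either empty or equal to $\{n\in C:\Delta_n\subset J\}$. By (i), outside a set $\Omega_{Q,J}$ of measure at most $e^{-p}$,
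$$f_{Q,J}^2\le400p\bigg(\frac{|Q|}q+\sum_C\Big(\sum_{n\in C,\ \Delta_n\subset J}a_n\phi_n\Big)^2\bigg).$$
Summed over our pairs, the right side is at most
$$400p\Big(2+\sum_CV\big((a_n\phi_n)_{n\in C}\big)^2\Big).$$
By (2), this has integral $O(p\log^2\ell)=O(L^3)$.

Finally, Lemma 5 gives $\int_{\Omega_{Q,J}}f_{Q,J}^2\le2H^2|Q|(e^{-p}+\delta)$. Summing over all cells, and over the at most $q^4$ possible $J$ in each, gives $O(\ell H^2/q)=O(1)$. This proves Theorem 2(a). ∎

## 4. Proof of Theorem 2(b)

The notation of Section 3 is no longer in force. We take two things from [6]: the device of using two differently labelled copies of a system, and the following Walsh example [6, §4.1].

> If $m=2^s$ with $6\mid s$, there are an enumeration $v_1,\dots,v_m$ of $\mathbb F_2^s$ and a real unit vector $b$ such that the sums $S_l(y)=\sum_{h\le l}b_h(-1)^{y\cdot v_h}$ satisfy $\|\max_l|S_l|\|_2\gtrsim\log m$.

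We will force every ordering to contain many interleaved copies of this example, all depending on the same variable $y$. The interleaving gains a further factor $\sqrt{\log m}$.

### 4.1 The system

Let $m$ be the largest power of $64$ with $2^{m^{35}}\le N$, so that $\log m\asymp L$. Put
$$R=2^{m^2},\qquad k=2^{m^3},\qquad d=m^6,\qquad\varepsilon=2^{-m^{14}}.$$
Let $G=G'\oplus G''$ be a vector space over $\mathbb F_2$ with $\dim G'=(s+1)m^{16}$ and $\dim G''=m^6$.

Our index set is $\mathcal N=GL(G)\times G'$, of size $N_0\le N$. It suffices to construct $N_0$ functions, since independent signs can be appended.

Choose independent uniform labels $z_n\in Z:=(G'')^d$. For $n=(j,x)\in\mathcal N$ define
$$u_n(r,y,i)=r_j\,(-1)^{y\cdot j(x,\,z_n(i))}.$$
Here $r\in\{\pm1\}^{GL(G)}$, $y\in G$ and $i\in[d]$ carry uniform measure. For each fixed $i$, these functions are orthonormal.

Take an independent uniform permutation $\pi$ of $\mathcal N$, and two copies of the probability space, each of mass $1/2$. Define $\phi_n=u_n$ on the first copy and $\phi_n=u_{\pi(n)}$ on the second.

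For each $(z,\pi)$, choose an ordering of $\Phi$ that minimizes $\mathcal V$. It induces two orderings of $(u_n)$. Colour each by cutting it into $k$ equal consecutive blocks, numbered in order. Given both colourings, $\pi$ has at most $((N_0/k)!)^k$ possible values. Their joint Shannon entropy is therefore at least
$$\log\frac{N_0!}{((N_0/k)!)^k}\ge N_0\log(k/e).$$
So one of the two colourings, $c=(c_n)$, has entropy
$$\mathsf H(c)\ge\tfrac12N_0\log(k/e).\tag{7}$$
It suffices to show that, for some outcome, the corresponding ordering of $(u_n)$ has $\mathcal V^2\gtrsim(\log m)^3$.

Say that a linear map $T:\mathbb F_2^s\to G$ *realizes* $(\kappa_1,\dots,\kappa_m)\in[k]^m$ if there are indices $n_l$ of colours $\kappa_l$ with the following property: for at least half of the $i\in[d]$, the function
$$(r,y)\mapsto u_{n_l}(r,y,i)(-1)^{y\cdot Tv_l}$$
does not depend on $l$. If the $\kappa_l$ are distinct, orthogonality forces $T$ to be injective.

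### 4.2 Almost every linear map works

**Proposition 8.** For some outcome there is a set $A\subset[k]$, with $|A|\ge k^{1/3}$, such that each tuple in $A^m$ is realized by more than a fraction $1-1/R$ of all linear maps $T$.

*Proof.* Put $X_n=(z_n,c_n)\in\Sigma:=Z\times[k]$.

**Step 1: approximate independence.** We adapt the conditioning argument known as correlation rounding (see [8]).

Let $P_t$ be the union of $t$ independent random subsets of $\mathcal N$, each including every index independently with probability $\varepsilon^2$. These sets are independent of $X$. Put $Y_t=(P_t,X|_{P_t})$, and let $h(t)$ be the average over $n$ of $\mathsf H(X_n\mid Y_t)$.

Some $t\le1/\varepsilon$ has $h(t)-h(t+1)\le\varepsilon\log|\Sigma|$. Put $Y=Y_t$, and let $\nu_n$ be the conditional law of $X_n$ given $Y$.

A *cube* is an injective affine map from $\mathbb F_2^{s+1}$ into some $\{j\}\times G'$. Viewing $G'$ as a vector space over $\mathbb F_{2m}$ gives at least $|G'|/(2m)$ cubes through a given $n$ that are otherwise disjoint. So, except with probability
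$$(1-\varepsilon^{4m})^{|G'|/(2m)}\le\varepsilon,$$
the $(t+1)$-st random set contains all the other vertices of some cube having $n$ in a prescribed position. Choose one such cube uniformly. By affine symmetry, it is uniform among all cubes having $n$ in that position.

Consequently, for a uniform cube, the entropy of $X$ at any one vertex, given $Y$ and the values at the other vertices, is on average at least
$$h(t+1)-\varepsilon\log|\Sigma|\ge h(t)-2\varepsilon\log|\Sigma|.$$
By the chain rule, the conditional law of $X$ on the cube has average relative entropy at most $4m\varepsilon\log|\Sigma|$ with respect to the product of the $\nu_n$.

For a word $w\in\Sigma^m$ and a linear map $T':\mathbb F_2^s\to G'$, put
$$\Delta_w(j,T')=\mathbb E_{x\in G'}\Big[\prod_l\mathbf 1\{X_{(j,x+T'v_l)}=w_l\}-\prod_l\nu_{(j,x+T'v_l)}(w_l)\Big].$$
Expand $\Delta_w^2$ using two base points $x,x'$, with $j$ and $T'$ uniform. The two translates form a uniform cube, except with probability at most $2m/|G'|$. Under the product law, the two brackets are independent and have mean zero. Pinsker's inequality therefore gives $\mathbb E\Delta_w^2\le\varepsilon^{1/3}$.

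Since $|\Sigma|\le2^{2m^{12}}$, Markov's inequality shows that, with probability at least $0.99$,
$$\mathbb E_{j,T'}\sum_w|\Delta_w(j,T')|\le|\Sigma|^{-3m}.\tag{8}$$

**Step 2: many available colours.** Define
$$Z_n(\kappa)=\{\zeta\in Z:\nu_n(\zeta,\kappa)\ge|\Sigma|^{-2}\},\qquad A_n=\{\kappa:|Z_n(\kappa)|\ge k^{-100}|Z|\}.$$
In this step, probabilities and entropies are averaged over $n$. The mutual information between $X$ and $Y$ is at most $\varepsilon N_0\log|\Sigma|$. By subadditivity and (7),
$$\mathsf H(z_n\mid Y,c_n)\ge\log|Z|-\log k-1,\qquad\mathsf H(c_n\mid Y)\ge\tfrac12\log k-1 .$$

We have $\mathbb P(z_n\notin Z_n(c_n))\le1/|\Sigma|$. Conditioning on whether the event $\{c_n\notin A_n,\ z_n\in Z_n(c_n)\}$ occurs gives
$$\mathsf H(z_n\mid Y,c_n)\le\log2+\log|Z|-100\big(\mathbb P(c_n\notin A_n)-|\Sigma|^{-1}\big)\log k .$$
Hence $\mathbb P(c_n\notin A_n)\le1/50$. Similarly,
$$\mathsf H(c_n\mid Y)\le\log2+\Big(\tfrac13+\tfrac1{50}+\mathbb P(|A_n|\ge k^{1/3})\Big)\log k,$$
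so $\mathbb P(|A_n|\ge k^{1/3})\ge1/10$. We can therefore fix an outcome in which (8) holds and at least $N_0/20$ indices have $|A_n|\ge k^{1/3}$.

Call a tuple *popular* if it lies in $A_n^m$ for at least $k^{-m-1}N_0$ indices $n$. At most $N_0/k$ of the sets $A_n^m$ contain an unpopular tuple. So we can choose $A=A_n$, of size at least $k^{1/3}$, with all its tuples popular.

**Step 3: realizing a popular tuple.** Fix a popular tuple $(\kappa_l)$, and let $E=\{n:(\kappa_l)\in A_n^m\}$. Put
$$F(j,T')=\mathbb P_x\{(j,x+T'v_l)\in E\text{ for all }l\}.$$
Applying Cauchy–Schwarz $s$ times, and then Jensen's inequality in $j$, gives $\mathbb EF\ge k^{-m(m+1)}\ge2^{-2m^5}$.

Let $\mathcal B$ be the set of linear maps that do not realize the tuple, and let $\beta$ be its density. Given $j$ and $T$, write $j^{-1}T=(T',T'')$.

Suppose that all the indices $n_l=(j,x+T'v_l)$ lie in $E$. The bounded differences inequality [7] gives, for $S\subset Z$ and the Hamming distance,
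$$\mathbb P(S)\,\mathbb P(\operatorname{dist}(\cdot,S)\ge u)\le e^{-u^2/d}.$$
Since $mk^{100}e^{-d/(4m^2)}<1$, some $z^0\in Z$ is within distance $d/(2m)$ of each of the $m$ sets
$$Z_{n_l}(\kappa_l)-(T''v_l,\dots,T''v_l).$$
So there are $\zeta_l\in Z_{n_l}(\kappa_l)$ such that, for at least half of the $i$,
$$\zeta_l(i)=z^0(i)+T''v_l\quad\text{for every }l.$$

The word $w=((\zeta_l,\kappa_l))_l$ has $\prod_l\nu_{n_l}(w_l)\ge|\Sigma|^{-2m}$. If this word occurred on any translate $(j,x'+T'v_l)_l$, the corresponding frequencies at those $i$ would be $j(x',z^0(i))+Tv_l$. Then $T$ would realize the tuple.

For $T\in\mathcal B$ none of these words occurs, and so $\sum_w|\Delta_w(j,T')|\ge|\Sigma|^{-2m}F(j,T')$. By (8),
$$\mathbb E_{j,T}\,\mathbf 1_{\mathcal B}(T)F(j,T')\le|\Sigma|^{-m}.\tag{9}$$

On the other hand, identify $T$ with a point of $G^s$. Given $j$, conditioning on $T'$ averages over cosets of $(jG'')^s$. A fixed nontrivial character of $G^s$ is trivial on this random subgroup with probability at most $1/|G''|$. By Parseval's identity,
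$$\big\|\mathbb E[\mathbf 1_{\mathcal B}\mid j,T']-\beta\big\|_2\le|G''|^{-1/2}.$$
Combining this with (9) gives $\beta\,2^{-2m^5}\le|\Sigma|^{-m}+2^{-m^6/2}$. Hence $\beta<1/R$. ∎

### 4.3 Interleaving

Identify $[R]$ with the leaves of the complete $2^m$-ary tree of height $m$. Define a list for each node recursively. For a node of height $h$, concatenate the lists of its children, if it has any. If $h<m$, then append all pairs $(\rho,h+1)$ with $\rho$ a leaf of its subtree.

The list of the root orders $[R]\times[m]$. The list of a node of height $l-1$ consists exactly of the pairs $(\rho,h)$ with $\rho$ in its subtree and $h\le l$.

Since $Rm\le k^{1/3}$, we can assign colours from $A$ to the pairs, strictly increasing in this order. By Proposition 8, a single injective $T$ realizes all $R$ resulting tuples. We obtain indices $n_{\rho,l}$ that appear in the prescribed order.

Give $n_{\rho,l}$ the coefficient $g_\rho b_l$, and give all other indices the coefficient zero. The resulting random vector $a$ has $\mathbb E|a|^2=R$.

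Fix $l$. For $\lambda\in\mathbb R^R$, form at each node of height $l$ the sequence, indexed by its children, of the sums of $g_\rho\lambda_\rho$ over each child's leaves. Let $\Gamma_l(\lambda)$ be the sum of $\mathbb EV^2$ of these sequences over all nodes of height $l$.

The function $\Gamma_l$ is convex and even in each coordinate, so it is nondecreasing in each $|\lambda_\rho|$. By (1) and Fatou's lemma,
$$\Gamma_l(1,\dots,1)=R\,2^{-m}\,\mathbb EV(g_1,\dots,g_{2^m})^2\gtrsim R\log m .$$

The children's lists are consecutive, so at each point $(r,y,i)$,
$$\mathbb E_gV((a_nu_n))^2\ge\Gamma_l(\lambda),\qquad\lambda_\rho=\sum_{h\le l}b_hu_{n_{\rho,h}}(r,y,i).$$
For each $\rho$, we have $|\lambda_\rho|=|S_l(T^*y)|$ for at least half of the $i$. Jensen's inequality in $i$, applied to the vector $(|\lambda_\rho|)$, gives
$$\mathbb E_i\mathbb E_gV((a_nu_n))^2\gtrsim R\,(\log m)\,|S_l(T^*y)|^2 .$$

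This holds for every $l$, and $T^*y$ is uniform on $\mathbb F_2^s$. Take the maximum over $l$ and integrate in $(r,y)$. We obtain
$$R\,\mathcal V^2\ge\mathbb E_g\|V((a_nu_n))\|_2^2\gtrsim R(\log m)^3 .$$
Since $\log m\asymp\log\log N$, Theorem 2(b) follows. ∎
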